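# The Bras-Amorós Fibonacci inequality holds for all large genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n_g$ be the number of numerical semigroups of genus $g$. In 2008 Bras-Amorós conjectured that $n_g\ge n_{g-1}+n_{g-2}$. We prove this for all but finitely many $g$, with an explicit threshold. We do so by finding the second term in the asymptotics of $n_g$:
$$n_g=S\varphi^g-\gamma\rho^g+O(\sigma^g).$$
Here $\varphi$ is the golden ratio, $\rho=1.51519\ldots$ is algebraic, $\sigma<\rho$ and $\gamma>0$. We also obtain an asymptotic formula for the number of semigroups whose Frobenius number exceeds three times their multiplicity.

## 1. Introduction

A *numerical semigroup* is an additive submonoid $\Lambda\subseteq\mathbb N_0$ with finite complement. Its *genus* $g$ is the size of the complement, its *multiplicity* $m$ is its least positive element, and its *Frobenius number* $f$ is the largest integer not in $\Lambda$.

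Let $n_g$ count the numerical semigroups of genus $g$, and let $t_g$ count those with $f<3m$. Put
$$\hat n_g=n_g-t_g,\qquad s_g=t_g-t_{g-1}-t_{g-2}\quad(g\ge2),\qquad \varphi=\tfrac{1+\sqrt5}2 .$$

Bras-Amorós [2] conjectured that $n_g/n_{g-1}\to\varphi$ and that
$$n_g\ge n_{g-1}+n_{g-2}\qquad(g\ge 2).\tag{1}$$

### Previous results

* Zhao [10] expressed $\lim t_g\varphi^{-g}$ as a series. He conjectured that the series converges and that $t_g/n_g\to1$.
* Zhai [9] proved both of Zhao's conjectures, so $n_g\sim S\varphi^g$ for a constant $S>0$. Bacher [1] and Zhu [11] gave other proofs.
* Eliahou and Fromentin [3] proved the analogue of (1) for $t_g$, that is, $s_g\ge0$.
* Zhu [11] proved
$$1.51519\ldots\le\limsup s_g^{1/g}\le\limsup \hat n_g^{1/g}\le 1.54930\ldots$$
and $\limsup|n_g-S\varphi^g|^{1/g}\le1.54930\ldots$. The lower bound is also in [1]. Zhu pointed to a proof or disproof of (1) for large $g$ as a goal for further work.
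* Liu [6] recently gave a computer-assisted proof of the weaker inequality $n_g\ge n_{g-1}$ for all $g$. This leaves (1) open.

### New results

**Theorem 1.** *We have $n_g>n_{g-1}+n_{g-2}$ for every $g\ge10^{18}$.*

**Theorem 2.** *Let $\rho=1.51519\ldots$ be the positive root of $y^6=y^3+2y^2+2y+1$, and let $\sigma=\rho\exp(-10^{-6})$. There are positive constants $\alpha,\beta,\gamma$ such that*
$$s_g=\alpha\rho^g+O(\sigma^g),\qquad \hat n_g=\beta\rho^g+O(\sigma^g),\qquad n_g=S\varphi^g-\gamma\rho^g+O(\sigma^g).$$
*The number of semigroups of genus $g$ with $f>4m$ is $O(\sigma^g)$.*

Formulas for the constants are given in (12) and (14). We have not optimized $10^{18}$ or $\sigma$. We do not prove (1) for the finitely many genera between the range of computation and $10^{18}$.

**Corollary 3.**

1. *The sequences $n_g\varphi^{-g}$ and $t_g\varphi^{-g}$ are eventually strictly increasing.*
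2. *The sequence $n_{g+1}/n_g$ is eventually strictly decreasing.*
3. *Choose a semigroup of genus $g$ with $f>3m$ uniformly at random, and let $m'$ be its second smallest positive element. As $g\to\infty$, the integer vector $(3m-2m',\,f-3m)$ converges in distribution, without rescaling.*

Part 1 answers, for large $g$, two questions raised in [10].

### The method

Exponential upper bounds alone cannot prove Theorem 1. In the identity
$$n_g-n_{g-1}-n_{g-2}=s_g-(\hat n_{g-1}+\hat n_{g-2}-\hat n_g),$$
the two terms on the right turn out to have the same order of magnitude. The sign depends on whether $\beta/\alpha$ is smaller than $1/(\rho^{-1}+\rho^{-2}-1)=10.46\ldots$. We prove that $7.56<\beta/\alpha<9.56$ without evaluating either constant.

Section 3 counts exactly the semigroups with $f$ near $3m$ and $m'$ near $3m/2$. This is similar to Zhao's counting by type, except that the type is read off near $3m/2$ rather than near $m$. Section 4 uses a container argument to show that the other semigroups counted by $s_g$ and $\hat n_g$ are negligible. Sections 5 and 6 extract the second pole of the generating function and determine its sign.

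## 2. Words and weights

Throughout, put
$$a=x^2+x^3,\qquad b=x+x^2+x^3,\qquad c=x+x^2,\qquad \lambda=b/c .$$
Adding the letter $3$ to the alphabet $\{1,2\}$ multiplies its weight by $\lambda$. So does adding the letter $4$ to $\{2,3\}$:
$$c+x^3=\lambda c,\qquad a+x^4=\lambda a.\tag{2}$$
This coincidence is what makes $\alpha$ and $\beta$ directly comparable.

Let $\xi=1/\rho$. It is the positive solution of $ab=x^3+2x^4+2x^5+x^6=1$, and $0.65998<\xi<0.65999$. For $\xi\le x\le0.66$ we have
$$1.26<\lambda<1.27,\qquad 1.09<c<b<1.39 .$$

Intervals of positions always consist of integers.

The *Kunz word* of a semigroup of multiplicity $m$ is $w_1\cdots w_{m-1}$, where $mw_i+i$ is its least element congruent to $i$ modulo $m$. By [5, 7], this is a bijection onto the words of positive integers satisfying
$$w_i+w_{i'}\ge w_{i+i'}\quad(i+i'<m),\qquad w_i+w_{i'}+1\ge w_{i+i'-m}\quad(i+i'>m).$$
The genus is $\sum w_i$. If the largest letter is $q$ and its last occurrence is at position $r$, then $f=(q-1)m+r$. The *weight* of a word is $x^{\sum w_i}$, and the weight of a set of words is the sum of their weights.

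We recall a decomposition from [1, 11]. A word over $\{1,2,3\}$ is Kunz exactly when there are no $i,i'$ with $w_i=w_{i'}=1$ and $w_{i+i'}=3$. Call such a Kunz word *stressed* if it ends in $3$. Every Kunz word over $\{1,2,3\}$ is uniquely an empty or stressed word followed by an arbitrary word over $\{1,2\}$.

Let $\Sigma(x)$ be the weight of all stressed words, and let $N,T,\hat N$ be the generating functions of $n_g,t_g,\hat n_g$. Then
$$T=\frac{1+\Sigma}{1-c},\qquad N=T+\hat N,\qquad \Sigma=\sum_{g\ge2}s_gx^g.\tag{3}$$

We treat $\Sigma$ and $\hat N$ together, using the following classes of words of length $m-1$.

* For $q\ge4$ and $1\le r<m$, let $\mathcal W(q,m,r)$ consist of the Kunz words whose largest letter is $q$, last occurring at position $r$.
* For $m\ge1$, let $\mathcal W(4,m,0)$ consist of the words $w$ such that $w3$ is stressed.

In each class, give every position $i\ne r$ a *partner* $i^*$ and a *cap* $h_i$:
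$$(i^*,h_i)=\begin{cases}(r-i,\ q)&\text{if } 0<i<r,\\ (m+r-i,\ q-1)&\text{if } r<i<m.\end{cases}$$
The map $i\mapsto i^*$ is an involution that preserves caps and has at most two fixed points. This pairing is also used in [1, 11]. Every word in the class has two properties.

**(P1)** For $i\neq r$, we have $w_i\le h_i$ and $w_i+w_{i^*}\ge h_i$.

**(P2)** Suppose $w_i=w_{i'}=1$ and $z=i+i'$. Then $w_z\le2$ if $z<m$, and $w_{z-m}\le3$ if $z>m$.

For a word of length $m-1$, let $p$ be the position of its first $1$, with $p=m$ if there is none. For $p\ge1$, $u\in\mathbb Z$ and $r\ge0$, let $W_{p,u,r}(x)$ be the weight of the words with this value of $p$ in
$$\mathcal W(4,m,r),\qquad m=2p+u .$$
It is zero unless $p\le m$ and $r<m$. Let $N_{\ge5}$ be the weight of the Kunz words having a letter at least $5$. Then
$$\Sigma=x^3\sum_{p,u}W_{p,u,0},\qquad \hat N=N_{\ge5}+\sum_{p,u}\sum_{r\ge1}W_{p,u,r}.\tag{4}$$

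## 3. An exact formula

Fix $0<x<1$. Let $B\subseteq\mathbb N_0$ be the random set that contains $0$ and contains each positive integer independently with probability $x/b$. Note that $1-x/b=a/b$.

For $v\in\mathbb Z$, let $\chi(v)=1$ if $v\notin B+B$, and $\chi(v)=0$ otherwise. Put
$$H(v)=v-|\{z\in B+B:z<v\}| .$$
Thus $H(v)=v$ for $v\le0$, and $H(v+1)-H(v)=\chi(v)$. Define
$$X_v=\lambda^{H(v+1)}-\lambda^{H(v)}=(\lambda-1)\chi(v)\lambda^{H(v)}\ \ge 0.$$

**Proposition 4.** *If $p>r+|u|$, then*
$$\begin{aligned}x^3W_{p,u,0}&=x\,(ab)^{p-1}c^{u+1}\,\mathbb E X_u &&(r=0),\\ W_{p,u,r}&=x\,(ab)^{p-1}c^{u}\,\mathbb E\big[\lambda^{-\chi(u)}X_{u+r}\big]&&(r\ge1).\end{aligned}$$

*Proof.* Put $m=2p+u$, $v=u+r$ and $v^+=\max(v,0)$. The hypothesis gives
$$r<p\le p+v^+<\min(2p,m).\tag{5}$$

Consider a word of length $m-1$ over $\{1,2,3,4\}$ whose first $1$ is at $p$, which has no $4$ after position $r$, and which has $w_r=4$ if $r\ge1$. No $1$ precedes a $4$, so a Kunz inequality can fail only if both letters on its left side equal $1$. Hence the word lies in $\mathcal W(4,m,r)$ exactly when every sum $z$ of two positions of $1$'s, possibly equal, satisfies

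1. $w_z\le2$ if $z<m$;
2. $w_{z-m}\le3$ if $m<z<m+r$;
3. $z\ne m+r$.

This description also holds for $r=0$.

Since $m+r=2p+v$, only the $1$'s in the block $[p,p+v^+]$ produce relevant sums. By (5), conditions 1 and 2 restrict no letter in this block.

Fix the set $p+B_0$ of positions of $1$'s in the block. The other letters of the block are freely chosen from $\{2,3\}$, so the block has weight
$$x\,b^{v^+}\,\mathbb P\big(B\cap[0,v^+]=B_0\big).$$
On the event $B\cap[0,v^+]=B_0$, the values $\chi(z)$ for $z\le v$ are determined, and condition 3 says that $\chi(v)=1$. The letters outside the block can now be chosen independently. By (2), their weights are as follows.

* A position $i$ with $p+v^+<i<m$ has weight $b/\lambda$ if $i-2p\in B+B$, and weight $b$ otherwise. The first case occurs $u-H(u)$ times.
* A position $i$ with $r<i<p$ has weight $a$.
* A position $i$ with $0<i<r$ has weight $\lambda^{\chi(u+i)}a$.
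* If $r\ge1$, position $r$ has weight $x^4=(\lambda-1)a$.

For $r=0$, summing over $B_0$ gives
$$x\,a^{p-1}b^{p-1+u}\,\mathbb E\big[\chi(u)\lambda^{H(u)-u}\big]=x(ab)^{p-1}c^u\,\mathbb E\big[\chi(u)\lambda^{H(u)}\big].$$
Multiplying by $x^3=(\lambda-1)c$ gives the first formula. For $r\ge1$ we get
$$x(ab)^{p-1}c^u\,\mathbb E\big[\chi(v)(\lambda-1)\lambda^{H(u)+H(v)-H(u+1)}\big],$$
which is the second. ∎

## 4. Upper bounds

Fix the constants
$$d=10^5,\quad k=d^2,\quad Z=10^k,\quad \varepsilon=10^{-5},\quad \tau=0.98,\quad \eta=(4d)^{1/d}.$$
Powers of $Z$ are tracked only to obtain the threshold in Theorem 1. We will use
$$\log\tau<-0.02,\qquad \log\eta<13\varepsilon,\qquad t^k\le k!\,\varepsilon^{-k}e^{\varepsilon t}\le Z^{15}e^{\varepsilon t}\quad(t\ge0).\tag{6}$$

This section proves the following estimates.

**Proposition 5.**

*(a)* $N_{\ge5}(0.66)\le Z^{17}$.

*(b)* $W_{p,u,r}(\xi)\le Z^{17}e^{-4\varepsilon(r+|u|)}$ *for all $p,u,r$.*

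The idea is that allowing the letter $1$ at a position forces, through (P2), a loss of a factor $\lambda$ at another position. Once this loss is charged to the first position, pairs of partners have weight less than $1$.

### 4.1. The weight of a pair

For $h\ge3$ and $\nu\in\{0,1,2\}$, let $P_h(\nu)$ be the weight of the ordered pairs of letters in $[1,h]$ with sum at least $h$, where the letter $1$ is allowed only in $\nu$ specified coordinates.

**Lemma 6.** *We have $P_3(1)=ab$. If $\xi\le x\le0.66$, then $\lambda^{-\nu}P_h(\nu)\le\tau^2$ for all $h\ge3$ and all $\nu$.*

*Proof.* The letter $1$ can be paired only with $h-1$ or $h$, so
$$P_h(\nu)=P_h(0)+\nu(x^h+x^{h+1}).$$
We have
$$P_3(0)=a^2,\qquad P_4(0)=(x^2+x^3+x^4)^2,$$
$$P_5(0)=(x^2+\dots+x^5)^2-x^4,\qquad P_6(0)=(x^2+\dots+x^6)^2-x^4-2x^5 .$$
In particular $P_3(1)=a^2+xa=ab$. For $h\ge7$,
$$P_h(0)\le\sum_{n\ge7}(n-3)x^n=\frac{4x^7}{1-x}+\frac{x^8}{(1-x)^2}.$$
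All these series have nonnegative coefficients. Evaluating at $0.66$ gives the following upper bounds.

| $h$ | 3 | 4 | 5 | 6 | $\ge7$ |
|---|---|---|---|---|---|
| $P_h(0)$ | 0.523 | 0.834 | 0.888 | 0.816 | 0.954 |
| $x^h+x^{h+1}$ | 0.478 | 0.315 | 0.208 | 0.138 | 0.091 |

Thus $P_h(0)\le0.954$, $P_h(1)\le1.149$ and $P_h(2)\le1.479$. In each case $P_h(\nu)\le0.96\cdot1.26^\nu\le\tau^2\lambda^\nu$. ∎

### 4.2. Containers

The next lemma is a simple instance of the graph container method of Kleitman and Winston [4] and Sapozhenko [8].

**Lemma 7.** *Let $I,K\subset\mathbb Z$ be finite, with $|K|=k$ and $|I+K|\le L$. There is a family of at most $(3d)^{L/d}$ pairs $(C,D)$ such that:*

* *each pair satisfies $C\subseteq I$, $D\subseteq I+K$ and $|D|\ge|C|-L/d$;*
* *for every $A\subseteq I$, some pair satisfies $A\subseteq C$ and $D\subseteq A+K$.*

*Proof.* Note that $|I|\le L$. For each $F\subseteq I$ with $|F|\le L/d$, put
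$$D=F+K,\qquad C=\{i\in I:|(i+K)\setminus D|<d\}.$$
The number of such $F$ is at most
$$d^{L/d}\sum_{F\subseteq I}d^{-|F|}\le d^{L/d}(1+1/d)^L\le(3d)^{L/d}.$$
Counting the pairs $(i,\kappa)\in C\times K$ with $i+\kappa\in D$ gives $(k-d)|C|\le k|D|$. Hence $|D|\ge|C|-L/d$.

Given $A$, start with $F=\varnothing$. While some $i\in A$ has $|(i+K)\setminus(F+K)|\ge d$, add it to $F$. Each step enlarges $F+K$ by at least $d$, so there are at most $L/d$ steps. The final $F$ gives the required pair. ∎

### 4.3. Words with prescribed first ones

Fix a class $\mathcal W(q,m,r)$. In this subsection, take $x=\xi$ if $q=4$, and $x=0.66$ if $q\ge5$.

For a word in the class, let $K$ be the set of positions of its first $k$ ones, or of all its ones if it has fewer. Put $j=\max K$ if $|K|=k$, and $j=m$ otherwise. In either case, the ones at positions at most $j$ are exactly those in $K$. Let $\Omega_K$ be the weight of the words in the class with a given $K$.

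Split the positions $j<i<m$ into two sets $I$ and $J$.

* If $q\ge5$, all of them go in $I$.
* If $q=4$, those with $i+j<m+r$ go in $I$, and the rest go in $J$.

**Lemma 8.** *If $|I+K|\le L$, then $\Omega_K\le Z\,x^{q-4}\,\eta^L\,\tau^{m-2|J|}$.*

*Proof.* If $|K|=k$, take the family from Lemma 7. Otherwise $I=J=\varnothing$, and we take the single pair $C=D=\varnothing$. Assign each word to a pair $(C,D)$ with $A\subseteq C$ and $D\subseteq A+K$, where $A=\{i\in I:w_i=1\}$. We bound the weight of the words assigned to a fixed pair.

*Exceptional positions.* Let $E\subseteq[0,m-1]$ consist of $0$, $r$, the fixed points of $*$, the elements of $K$, and their partners. Then $|E|\le2k+4$. Since $x/(1-x)<2$, and $w_r=q$ when $r\ge1$, the letters at positions in $E$ contribute a factor at most $2^{|E|}x^{q-4}$.

Call the remaining positions *regular*. They form $(m-|E|)/2$ pairs of partners. Call a regular position *open* if it lies in $C\cup J$. A regular position carrying a $1$ must be open. The assignments of letters to the regular positions that satisfy (P1) and have $1$'s only at open positions have total weight
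$$\prod_{\text{pairs}}P_h(\nu),\tag{7}$$
where $h$ is the cap of the pair and $\nu$ is its number of open positions.

*Restrictions coming from $D$.* Every $z\in D$ satisfies $j<z<m+j$, so the residues $\bar z\in[0,m-1]$ of these numbers modulo $m$ are distinct. At least $|D|-|E|$ of the residues are regular. For each of these, (P2) requires $w_{\bar z}\le2$ if $z<m$, and $w_{\bar z}\le3$ if $z>m$.

Impose these restrictions one at a time. We claim that each multiplies the total weight by at most $1/\lambda$. Fix the letters at all other regular positions. The earlier restrictions concern only those other positions, so the letters available at $\bar z$ form an interval $[l,h]$, where $h$ is the cap.

* Suppose $z<m$. Here $h\ge3$. The proportion of the weight retained is at most $c/b=1/\lambda$ if $l=1$, at most $1/(1+x)$ if $l=2$, and zero otherwise.
* Suppose $z>m$. Then $\bar z<j$, so $\bar z$ is not open and $l\ge2$. Also $h\ge4$: this is clear for $q\ge5$, and for $q=4$ the definition of $I$ gives $\bar z<r$. The proportion retained is at most $a/(a+x^4)=1/\lambda$ if $l=2$, at most $1/(1+x)$ if $l=3$, and zero otherwise.

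Since $1+x>\lambda$, the claim follows. We may therefore multiply (7) by
$$\lambda^{|E|-|D|}\le\lambda^{|E|+L/d}\,\lambda^{-|C|}.$$

*The product over pairs.* Distribute the factor $\lambda^{-|C|}$ among the elements of $C$, and discard the factors belonging to exceptional positions. If a pair does not meet $J$, all its open positions lie in $C$. By Lemma 6, it then contributes at most $\tau^2$.

If a pair contains some $i\in J$, then $q=4$ and $2i>i+j\ge m+r>2r$. So its cap is $3$, and $i^*=m+r-i\le j$ is not open. This pair contributes $P_3(1)=ab=1$, because $x=\xi$.

At least $(m-|E|)/2-|J|$ pairs do not meet $J$. Summing over $(C,D)$ gives
$$\Omega_K\le(3d\lambda)^{L/d}\,(2\lambda/\tau)^{|E|}\,x^{q-4}\,\tau^{m-2|J|}.$$
Finally, $3\lambda<4$ and $(2\lambda/\tau)^{|E|}\le3^{2k+4}\le Z$. ∎

### 4.4. Proof of Proposition 5

**(a)** For $q\ge5$ we have $J=\varnothing$, and we may take $L=m$. There are at most $m$ choices of $r$ and at most $m^k$ choices of $K$. Also $\sum_{q\ge5}x^{q-4}<2$. By Lemma 8 and (6),
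$$N_{\ge5}(0.66)\le2Z\sum_m m^{k+1}(\eta\tau)^m\le2Z^{16}\sum_m m\,e^{-m/100}\le Z^{17}.$$

**(b)** Take $q=4$, $x=\xi$ and $m=2p+u$. Fix a set $K$ compatible with the given value of $p$, so that $p\le j$. Put
$$L=r+|u|,\qquad Y=\max(r,|m-2j|).$$
We prove two bounds on $\Omega_K$. The first is useful when $Y$ is not too small compared with $L$, and the second covers the remaining case.

*First bound.* The elements of $I+K$ lie strictly between $2p$ and $m+r$, so $|I+K|\le L$. The definition of $J$ gives
$$|J|\le m-j,\qquad |J|\le\max(0,j-r).$$
These imply $m-2|J|\ge|m-2j|$. They also imply $m-2|J|\ge r$: this is trivial if $J$ is empty, and otherwise follows by adding them. Lemma 8 therefore gives
$$\Omega_K\le Z\eta^L\tau^Y.\tag{8}$$

*Second bound.* First choose the letters independently, respecting only $K$ and the rule that $4$'s occur only at positions at most $r$. A position $i\le j$ has weight at most $a$, since $x<a$. A position $i>j$ has weight at most $b$. In both cases we must allow an extra factor $\lambda$ if $i\le r$. Since $ab=1$ and $b\lambda<2$, the total weight is at most
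$$2a^jb^{m-j}\lambda^r=2b^{m-2j}\lambda^r\le2\cdot2^Y .$$

Now use the first $1$. For $j+r<i<m-p$, property (P2) forbids $(w_i,w_{i+p})=(1,3)$. If the word has no $1$, this range of $i$ is empty. The edges $\{i,i+p\}$ form disjoint paths, so we can select at least half of them to be pairwise disjoint. Each selected edge multiplies our bound by $1-x^4/b^2<0.91<\tau^4$.

Since $u\ge m-2j\ge-Y$, we have $u\ge|u|-2Y\ge L-3Y$. So the number of edges is at least
$$m-p-j-r-1=\frac{u+(m-2j)}2-r-1\ge\frac L2-3Y-1 .$$
Hence
$$\Omega_K\le2\cdot2^Y\tau^{L-6Y-2}\le3\cdot3^Y\tau^L.\tag{9}$$

*Combining the bounds.* Take the geometric mean of (8) and (9), with exponents $0.99$ and $0.01$. By (6), both $\eta^{0.99}\tau^{0.01}$ and $\tau^{0.99}3^{0.01}$ are less than $e^{-7\varepsilon}$. Put $t=j-p$, so that $2t=u-(m-2j)\le L+Y$. Then
$$\Omega_K\le Ze^{-7\varepsilon(L+Y)}\le Ze^{-4\varepsilon L-6\varepsilon t}.$$
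For a given $t$, the set $K\subseteq[p,p+t]$ can be chosen in at most $(t+2)^k$ ways. By (6),
$$W_{p,u,r}(\xi)\le Z^{16}e^{-4\varepsilon L}\sum_{t\ge0}e^{2\varepsilon-5\varepsilon t}\le Z^{17}e^{-4\varepsilon L}.\qquad∎$$

## 5. The second pole

Put $R=1/\sigma=\xi\exp(10^{-6})$, and note that $R<0.66$.

For fixed $u$ and $r$, write $L=r+|u|$. Proposition 4 gives the polynomial identity $W_{p+1,u,r}=ab\,W_{p,u,r}$ for $p>L$. Therefore
$$\sum_{p\ge1}W_{p,u,r}=\sum_{p\le L}W_{p,u,r}+\frac{W_{L+1,u,r}}{1-ab}.\tag{10}$$
Substituting in (4), we obtain
$$\Sigma=U_0+\frac{V_0}{1-ab},\qquad \hat N=U_1+\frac{V_1}{1-ab},\tag{11}$$
where
$$V_0=x^3\sum_uW_{|u|+1,u,0},\qquad V_1=\sum_u\sum_{r\ge1}W_{r+|u|+1,u,r}.$$
The series $U_0$ and $U_1$ collect the terms with $p\le L$, and $U_1$ also includes $N_{\ge5}$.

**Lemma 9.** *The series $U_0,U_1,V_0,V_1$ converge absolutely and uniformly on $|x|\le R$, and are bounded there by $Z^{18}$.*

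*Proof.* If $p\le L+1$, then $m-1\le3L+1$, so $W_{p,u,r}$ has degree at most $12L+4$. Its coefficients are nonnegative. For $|x|\le R$, Proposition 5(b) therefore gives
$$|W_{p,u,r}(x)|\le(R/\xi)^{12L+4}\,W_{p,u,r}(\xi)\le2Z^{17}e^{-2\varepsilon L}.$$
For each $L$ there are at most $(L+1)(2L+1)$ such triples $(p,u,r)$. Sum over $L$, and use Proposition 5(a) for $N_{\ge5}$. ∎

Put $\mu=3\xi^3+8\xi^4+10\xi^5+6\xi^6$.

**Lemma 10.** *The only zero of $1-ab$ in $|x|\le R$ is $\xi$, and $1-ab\sim\mu(1-\rho x)$ as $x\to\xi$. We have $3\le\mu\le6$. On $|x|=R$ we have $|1-ab|\ge10^{-9}$.*

*Proof.* With $x=\xi y$,
$$1-ab=\xi^3(1-y^3)+2\xi^4(1-y^4)+2\xi^5(1-y^5)+\xi^6(1-y^6)=(1-y)G(y).$$
The four coefficients in the middle expression sum to $1$. So $G$ has degree $5$ and coefficients in $[0,1]$, and $G(1)=\mu$ lies between $3$ and $6$. Also $|G'|\le16$ on $|y|\le R/\xi$.

For $|z|\le1$ we have $\operatorname{Re}(1-z)\ge|1-z|^2/2$. Moreover, $1-y=(1-y^4)-y(1-y^3)$, and both $\xi^3$ and $2\xi^4$ exceed $1/4$. Hence, for $|y|\le1$,
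$$\operatorname{Re}(1-ab)\ge\tfrac18\big(|1-y^3|^2+|1-y^4|^2\big)\ge\tfrac1{16}|1-y|^2 .$$
On the unit disc this gives $|G(y)|\ge1/160$ when $|1-y|\ge0.1$. When $|1-y|<0.1$, we have $|G(y)|\ge3-1.6$. The bound on $G'$ now gives $|G|\ge1/200$ throughout $|y|\le R/\xi$. On the boundary of this disc, $|1-y|\ge10^{-6}$. ∎

The only zero of $1-c=(1-\varphi x)(1+x/\varphi)$ in $|x|\le R$ is $1/\varphi$, and $|1-c|>0.03$ on $|x|=R$. By (3), (11) and the last two lemmas, each of
$$\Sigma,\quad \hat N,\quad T,\quad N,\quad (1-c)N$$
is meromorphic in $|x|<R$, extends continuously to $|x|=R$, and is bounded on that circle by $Z^{19}$. Each has at most a simple pole at $\xi$. The only other pole is the simple pole of $T$ and $N$ at $1/\varphi$.

From now on, $c$, $\lambda$ and the law of $B$ are evaluated at $x=\xi$. Define $\alpha=V_0(\xi)/\mu$ and $\beta=V_1(\xi)/\mu$. By Proposition 4,
$$\alpha=\frac\xi\mu\sum_{v\in\mathbb Z}c^{v+1}\,\mathbb EX_v,\qquad \beta=\frac\xi\mu\sum_{v\in\mathbb Z}\sum_{u<v}c^u\,\mathbb E\big[\lambda^{-\chi(u)}X_v\big].\tag{12}$$
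Both sums are finite by Lemma 9. Put
$$\gamma=\frac\alpha{c-1}-\beta,\qquad S=\frac{\varphi}{\sqrt5}\big(1+\Sigma(1/\varphi)\big).$$
The residue theorem on $|x|=R$ gives, for $g\ge2$,
$$\begin{aligned}
s_g&=\alpha\rho^g+O(\sigma^g),\\
\hat n_g&=\beta\rho^g+O(\sigma^g),\\
t_g&=S\varphi^g-\tfrac{\alpha}{c-1}\rho^g+O(\sigma^g),\\
n_g&=S\varphi^g-\gamma\rho^g+O(\sigma^g),\\
n_g-n_{g-1}-n_{g-2}&=(c-1)\gamma\rho^g+O(\sigma^g).
\end{aligned}\tag{13}$$
Each error term has absolute value at most $Z^{19}\sigma^g$.

## 6. The sign of the second term

**Proof of Theorem 2.** All terms in (12) are nonnegative. Since $X_{-1}=1-1/\lambda$,
$$\alpha\ge\frac\xi\mu\Big(1-\frac1\lambda\Big)>0.02 .$$
Because $c=1.0955\ldots>1$, we have $\sum_{u<v}c^u=c^v/(c-1)$. Also $\lambda^{-1}\le\lambda^{-\chi(u)}\le1$. Comparing the two sums in (12) for each $v$ gives
$$\frac{\alpha}{\lambda c(c-1)}\le\beta\le\frac{\alpha}{c(c-1)} .$$
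Numerically, this gives $7.56<\beta/\alpha<9.56$. In particular $\beta>0$, and
$$\gamma\ge\frac{\alpha}{c-1}-\frac\alpha{c(c-1)}=\frac\alpha c>0 .$$
The asymptotic formulas are those of (13). The statement about $f>4m$ follows from Proposition 5(a), since $1/0.66<\sigma$. ∎

**Proof of Theorem 1.** We have $(c-1)\gamma\ge(1-1/c)\alpha>10^{-3}$. By (13),
$$\rho^{-g}(n_g-n_{g-1}-n_{g-2})>10^{-3}-10^{19\cdot10^{10}}\exp(-10^{-6}g).$$
The right side is positive for $g\ge10^{18}$, because $(19\cdot10^{10}+3)\log10<10^{12}$. ∎

**A formula for $\gamma$.** Write $c^{v+1}/(c-1)=\sum_{u\le v}c^u$ in (12) and subtract. This gives
$$\gamma=\frac\xi\mu\sum_{u\in\mathbb Z}c^u\,\mathbb E\Big[X_u+\big(1-\lambda^{-\chi(u)}\big)\sum_{v>u}X_v\Big].$$
The expression in brackets vanishes if $u\in B+B$. Otherwise it telescopes to $(1-1/\lambda)\lim_{v\to\infty}\lambda^{H(v)}$. Hence
$$\gamma=\frac\xi\mu\Big(1-\frac1\lambda\Big)\,\mathbb E\Bigg[\lambda^{|\mathbb N_0\setminus(B+B)|}\sum_{u\in\mathbb Z\setminus(B+B)}c^u\Bigg].\tag{14}$$

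**Proof of Corollary 3.** Part 1 follows from (13), since $\alpha,\gamma>0$ and $\sigma<\rho<\varphi$.

For part 2, (13) gives
$$n_g^2-n_{g-1}n_{g+1}=S\gamma(\varphi-\rho)^2(\varphi\rho)^{g-1}+O\big((\varphi\sigma)^g\big),$$
which is eventually positive.

For part 3, the semigroups with $f>4m$ are negligible by Theorem 2. For the others, $m'=m+p$, so $(3m-2m',f-3m)=(u,r)$. By (10), Proposition 4 and Lemma 10, the probability of a given pair $(u,r)$ with $r\ge1$ tends to
$$\frac{\xi}{\mu\beta}\,c^u\,\mathbb E\big[\lambda^{-\chi(u)}X_{u+r}\big].$$
By (12), these limits sum to $1$. ∎
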